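\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ucp}{\stackrel{ucp}{\rightarrow}}
\newcommand{\pn}{\stackrel{\mathbb P}{\rightarrow}}
\newcommand{\stab}{\stackrel{d_{st}}{\rightarrow}}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Optimal regularity in the high-frequency central limit theorem for path-dependent functionals}
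\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regular a functional of the rescaled paths of a continuous It\^o semimartingale must be for the high-frequency stable central limit theorem to hold. No derivative is needed. For non-vanishing volatility, the theorem holds for all bounded functionals with modulus of continuity $w$ if and only if $\int_0^1w(\delta)\delta^{-3/2}d\delta<\infty$. In particular, the critical H\"older exponent is $1/2$. The modulus may be averaged over Brownian paths, which covers barrier indicators, occupation times and the time of the maximum. For Lipschitz functionals the volatility may vanish. We also prove central limit theorems for a class of homogeneous functionals under jumps of infinite activity, and show that the one for the squared range can fail under jumps of infinite variation.
\end{abstract}
\end{frontmatter}

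\section{Introduction}

Much of the statistical theory of It\^o semimartingales rests on limit theorems for sums of functions of increments over a grid of mesh $\Delta_n\to0$; see \cite{bgjps06,jacod08,kp08} and the monograph \cite{jp12}. Highs and lows, drawdowns and local averages depend instead on the whole path between two grid points. They lead to the statistics
\begin{equation}\label{stat}
V(X,g)^n_t=\Delta_n\sum_{i=1}^{\lfloor t/\Delta_n\rfloor}g\big(\Delta_n^{-1/2}d_i^n(X)\big),\qquad
d_i^n(X)=\big\{X_{(i-1+s)\Delta_n}-X_{(i-1)\Delta_n}\big\}_{s\in[0,1]}.
\end{equation}
Duembgen and Podolskij \cite{dp15} proved a stable central limit theorem for \eqref{stat} when $X$ and its volatility are continuous and $g$ has a G\^ateaux derivative that is uniformly continuous on balls. To our knowledge this is the most general result for functionals of the whole path. It excludes the range, which is treated separately, for invertible volatility, in \cite{cp07,cp12} and \cite[Example 3]{dp15}. For functions of increments, some singular cases are also known, such as small powers \cite{bgjps06} and indicators \cite{tt14}.

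The aim of this paper is to find the regularity that is actually required. The rescaled path lies at distance of order $\sqrt{\Delta_n}$ from a scaled Brownian path, and its conditional mean under $g$ has to be computed up to $o(\sqrt{\Delta_n})$. For an $\alpha$-H\"older functional a pathwise comparison gives only $O(\Delta_n^{\alpha/2})$. A comparison of densities is not available either, because under stochastic volatility the two laws on path space are mutually singular. We show that the central limit theorem nevertheless holds under a Dini condition of order $1/2$ on an averaged modulus of continuity of $g$, and that this condition cannot be relaxed. Our volatility may have jumps of infinite activity.

The proof combines both comparisons. At each resolution $\delta$ we replace the path by a nearby one whose law has a density with respect to the Brownian law, and we apply this to the part of $g$ that varies at that resolution. Adding a control and paying for it through Girsanov's theorem is the generalised coupling method of \cite{hms11,ks20}. In Kulik and Scheutzow \cite{ks20} the exponent $1/2$ already appears, as a condition on the diffusion coefficient of a delay equation. Our control is the drift of Knight's taboo process \cite{knight69}. Gaussian averages of oscillations are a classical tool in normal approximation \cite{br76}.

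For discontinuous $X$, the results of \cite{dp15} concern the powers $p=2$ and $p>3$ of the range under compound Poisson jumps, and the authors expect them to extend to rather general It\^o semimartingales. We confirm this for $p>3$, and for $p=2$ under jumps of finite variation, for a whole class of functionals. For $p=2$ the extension is false under Cauchy-type jumps.

Section 2 contains the central limit theorem and its converse, and Section 3 gives examples. Jumps of $X$ are treated in Section 4. All proofs are in Section 5.

\section{Limit Theorems for Continuous It\^o Semimartingales}

Let $\cC$ be the space of continuous functions on $[0,1]$ that vanish at $0$, with the supremum norm $\|\cdot\|$. We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$. A functional $g:\cC\to\R$ has polynomial growth if $|g(x)|\le C(1+\|x\|)^m$ for some $C,m$. It belongs to $\Lip$ if, for some $C,m$,
\[
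|g(x)-g(y)|\le C(1+\|x\|+\|y\|)^m\|x-y\|.
\]
One-sided derivatives are denoted by $g'(x;y)=\lim_{a\downarrow0}(g(x+ay)-g(x))/a$. The letter $B$ stands for a Brownian motion on $[0,1]$, and we put $\iota(s)=s$ and $Q_s=(B_s^2-s)/2$. We write $\ucp$ for locally uniform convergence in probability and $\stab$ for stable convergence in law \cite[Section 2.2]{jp12}.

The filtered space $(\Omega,\F,(\F_t),\PP)$ satisfies the usual conditions. It carries independent $(\F_t)$-Brownian motions $W,\widetilde W$ and an $(\F_t)$-Poisson measure $\fm$ on $\R_+\times E$ with compensator $\fn=dt\otimes\lambda$. A predictable function $\varphi$ is \emph{of class $(J_r)$} if there are stopping times $\tau_k\uparrow\infty$ and deterministic functions $\gamma_k\in L^r(\lambda)$ with $|\varphi(t,e)|\wedge1\le\gamma_k(e)$ for $t\le\tau_k$. In this section
\begin{align}
X_t&=X_0+\int_0^t\mu_s\,ds+\int_0^t\sigma_s\,dW_s,\label{X}\\
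\sigma_t&=\sigma_0+\int_0^t\tilde\mu_s\,ds+\int_0^t\tilde\sigma_s\,dW_s+\int_0^t\tilde v_s\,d\widetilde W_s
+\tilde\varphi\one_{\{|\tilde\varphi|\le1\}}\star(\fm-\fn)_t+\tilde\varphi\one_{\{|\tilde\varphi|>1\}}\star\fm_t,\label{sigma}
\end{align}
where $\mu,\tilde\mu,\tilde\sigma,\tilde v$ are progressively measurable and locally bounded, and $\tilde\varphi$ is of class $(J_2)$. We call $\sigma$ \emph{non-vanishing} if $\inf_{s\le T}|\sigma_s|>0$ a.s.\ for every $T$.

\subsection{Central Limit Theorem}

For a Borel functional $g$ of polynomial growth put
\[
\rho_z(g)=\E[g(zB)],\qquad \rho^{(1)}_z(g)=\E[g(zB)B_1],\qquad
\ell_z(g)=\frac{d}{da}\E[g(zB+aQ)]\Big|_{a=0},
\]
the last one whenever it exists. We study the normalised error
\[
Z^n_t(g)=\Delta_n^{-1/2}\Big(V(X,g)^n_t-\int_0^t\rho_{\sigma_s}(g)\,ds\Big).
\]
The regularity of $g$ is measured by its oscillation on open balls,
\[
O(x,\delta)=\sup\{|g(y)-g(y')|:\ \|y-x\|<\delta,\ \|y'-x\|<\delta\},
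\]
which is lower semicontinuous in $x$. Our condition is the following.
\begin{itemize}
\item[(D)] For every compact $K\subset\R\setminus\{0\}$ there is $p>1$ such that
\[
\int_0^1\frac{\omega(\delta)}{\delta^{3/2}}\,d\delta<\infty,\qquad\text{where }\ \omega(\delta)=\sup_{z\in K}\|O(zB,\delta)\|_p .
\]
\end{itemize}
It holds for all $g\in\Lip$ and for all functionals that are H\"older continuous of order $\alpha>1/2$.

\begin{theor}[Central Limit Theorem]\label{T1}
Let $g$ be a Borel functional of polynomial growth. Assume \eqref{X}, \eqref{sigma} and one of the following:
\begin{enumerate}
\item[(i)] $g$ satisfies (D) and $\sigma$ is non-vanishing;
\item[(ii)] $g\in\Lip$ and the two derivatives $g'(0;\pm\iota)$ exist.
\end{enumerate}
Then $\ell_z(g)$ exists for $z\ne0$, and, as processes,
\[
Z^n(g)\stab U(g)=\int_0^\cdot u^1_s\,ds+\int_0^\cdot u^2_s\,dW_s+\int_0^\cdot u^3_s\,dW'_s .
\]
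Here $W'$ is a Brownian motion independent of $\F$, defined on an extension of the space, and
\begin{gather*}
u^1_s=\begin{cases}\mu_s\,\rho^{(1)}_{\sigma_s}(g)/\sigma_s+\tilde\sigma_s\,\ell_{\sigma_s}(g),&\sigma_s\ne0,\\ g'(0;\mu_s\iota),&\sigma_s=0,\end{cases}\\
u^2_s=\rho^{(1)}_{\sigma_s}(g),\qquad u^3_s=\sqrt{\rho_{\sigma_s}(g^2)-\rho_{\sigma_s}(g)^2-(u_s^2)^2}.
\end{gather*}
\end{theor}

\begin{remark}
The functionals of \cite[Theorem 2.2]{dp15} satisfy (ii) by the mean value theorem, so that result is a special case. If $g$ is even, then $\rho^{(1)}_z(g)=0$, and $\ell_z(g)=0$ because $(B,Q)$ and $(-B,Q)$ have the same law. In case (i) the limit is then a centred mixed normal process.
\end{remark}

\begin{remark}
For $X_t=\pm t$ and $\Delta_n=1/n$ we have $Z^n_1(g)=\sqrt n\,(g(\pm\iota/\sqrt n)-g(0))$. Hence the condition at the origin in (ii) cannot be dropped. The same example with $g(x)=|x(1)|^\alpha$, $1/2<\alpha<1$, shows that the condition on $\sigma$ in (i) cannot be dropped.
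\end{remark}

\subsection{Optimality}

Let $w$ be a modulus of continuity, that is, a concave increasing function on $[0,\infty)$ with $w(0+)=w(0)=0$. Denote by $C^w$ the Banach space of bounded functionals with $|g(x)-g(y)|\le Cw(\|x-y\|)$. The next result shows that the threshold in (D) is exact in every model with a leverage effect, and along every sequence $\Delta_n\to0$.

\begin{theor}\label{T2}
Assume \eqref{X} and \eqref{sigma}, with $\sigma$ non-vanishing.
\begin{enumerate}
\item[(a)] Suppose that $\tilde\sigma$ is not $\PP\otimes ds$-a.e.\ zero. Then the conclusion of Theorem \ref{T1} holds for all $g\in C^w$ if and only if
\begin{equation}\label{dini}
\int_0^1w(\delta)\,\delta^{-3/2}\,d\delta<\infty .
\end{equation}
If \eqref{dini} fails, there are $g\in C^w$ and $t>0$ such that $(Z^n_t(g))_n$ is not tight.
\item[(b)] Suppose that $\tilde\sigma^2+\tilde v^2$ is not $\PP\otimes ds$-a.e.\ zero. Then there are a bounded, even, $1/2$-H\"older functional $g$ and $t>0$ such that $Z^n_t(g)$ does not converge in law.
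\end{enumerate}
\end{theor}

Thus the central limit theorem holds for all bounded $\alpha$-H\"older functionals exactly when $\alpha>1/2$, and by (b) neither symmetry nor the absence of leverage lowers this exponent. For even functionals we do not determine the threshold on the finer scale \eqref{dini}.

\section{Examples and Applications}

\paragraph{Example 1}
The range $\max x-\min x$, the maximal drawdown $\max_{s\le u}(x(s)-x(u))$ and the upper wick $\max x-x(1)^+$ of a candlestick are Lipschitz and positively homogeneous. Their powers of order at least one therefore satisfy (ii). In particular, the central limit theorem for these powers of the range needs no invertibility of $\sigma$.

\medskip
The remaining examples are discontinuous. They are bounded and satisfy $\E[O(zB,\delta)]\le C\delta$ uniformly in $z\in K$. Hence $\omega(\delta)\le C\delta^{1/p}$, and (D) holds with any $p\in(1,2)$.

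\paragraph{Example 2}
For the barrier indicator $g(x)=\one_{\{\max x>c\}}$ we have $O(x,\delta)\le\one_{\{|\max x-c|\le\delta\}}$, and $\max zB$ has a bounded density. The same argument applies to any level set of a Lipschitz functional whose Brownian density is bounded uniformly in $z\in K$.

\paragraph{Example 3}
Let $g(x)$ be the first time at which $x$ attains its maximum. Then
\[
O(x,\delta)\le\mathrm{Leb}\big\{s:\ |\max\nolimits_{[0,s]}x-\max\nolimits_{[s,1]}x|\le2\delta\big\}.
\]
For $x=zB$ the difference of the two maxima is a difference of independent half-normal variables with scales $|z|\sqrt s$ and $|z|\sqrt{1-s}$. Its density is bounded uniformly in $s$.

\paragraph{Example 4}
For $g(x)=\mathrm{Leb}\{s:x(s)>0\}$ we have $O(x,\delta)\le\mathrm{Leb}\{s:|x(s)|\le\delta\}$. By the arcsine law, $g(zB)$ has mean $1/2$ and variance $1/8$. With $k=2/(3\sqrt{2\pi})$, Fubini's theorem gives $\rho^{(1)}_z(g)=k\sgn z$ and $\ell_z(g)=-k/(2|z|)$. For positive non-vanishing $\sigma$ we obtain
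\[
\Delta_n^{-1/2}\Big(\int_0^t\one_{\{X_s>X_{\Delta_n\lfloor s/\Delta_n\rfloor}\}}ds-\frac t2\Big)\stab
k\int_0^t\frac{\mu_s-\tilde\sigma_s/2}{\sigma_s}\,ds+kW_t+\sqrt{\tfrac18-k^2}\;W'_t .
\]

\section{Limit Theorems for It\^o Semimartingales with Jumps}

We now consider
\[
X_t=X_0+\int_0^t\mu_s\,ds+\int_0^t\sigma_s\,dW_s+\varphi\one_{\{|\varphi|\le1\}}\star(\fm-\fn)_t+\varphi\one_{\{|\varphi|>1\}}\star\fm_t ,
\]
with $\mu$ as before and $\sigma$ adapted and c\`adl\`ag. Put $J_s=X_s-X_{s-}$ and $e_\kappa=\one_{[\kappa,1]}$. Let $g$ be a measurable functional of c\`adl\`ag paths on $[0,1]$ with the following properties.
\begin{itemize}
\item[(G)] $g$ is positively homogeneous of degree $p$, Lipschitz on the unit ball of the supremum norm, and invariant under increasing homeomorphisms of $[0,1]$. The derivatives $g'(\pm e_{1/2};y)$ exist for all $y\in\cC$.
\end{itemize}
The last requirement is automatic for convex $g$, so (G) holds for the $p$-th powers of the range and of the drawdown, $p\ge1$. The value $\bar g(a)=g(ae_\kappa)$ does not depend on $\kappa\in(0,1)$. Define
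\[
R^n_t=\sum_{i=1}^{\lfloor t/\Delta_n\rfloor}g(d^n_i(X)),\qquad R_t=\sum_{s\le t}\bar g(J_s)+\one_{\{p=2\}}\int_0^t\rho_{\sigma_s}(g)\,ds .
\]
Let $(T_j)$ enumerate the jump times of $X$. Take uniform variables $\kappa_j$ on $(0,1)$ and Brownian motions $B^j$, independent of each other, of $W'$ and of $\F$. Set
\[
U^d_t=\sum_{T_j\le t}g'(J_{T_j}e_{\kappa_j};Y_j),\qquad
Y_j(s)=\sigma_{T_j-}B^j_{s\wedge\kappa_j}+\sigma_{T_j}(B^j_s-B^j_{s\wedge\kappa_j}).
\]
The terms are bounded by $C|J_{T_j}|^{p-1}\|Y_j\|$, so the series converges absolutely in both cases below.

\begin{theor}[Central Limit Theorem]\label{T3}
Assume (G) and fix $t>0$.
\begin{enumerate}
\item[(i)] If $p>3$ and $\varphi$ is of class $(J_2)$, then $\Delta_n^{-1/2}(R^n_t-R_t)\stab U^d_t$.
\item[(ii)] If $p=2$, $\varphi$ is of class $(J_1)$ and $\sigma$ satisfies \eqref{sigma}, then $\Delta_n^{-1/2}(R^n_t-R_t)\stab U^d_t+U(g)_t$. In $U(g)$ the drift is $\mu-\int\varphi\one_{\{|\varphi|\le1\}}d\lambda$.
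\end{enumerate}
\end{theor}

For the $p$-th power of the range,
\[
g'(ae_\kappa;y)=p|a|^{p-1}\sup_{s\le\kappa\le u}\ \sgn(a)\,(y(u)-y(s)),
\]
so the limits are those found in \cite[Theorem 4.2]{dp15} for compound Poisson jumps. In (ii), the class $(J_1)$ cannot be replaced by $(J_r)$ for any $r>1$.

\begin{theor}\label{T4}
Let $X$ be the sum of $W$ and an independent symmetric pure-jump L\'evy process with L\'evy measure $x^{-2}\one_{\{|x|\le1\}}dx$, and let $g$ be the squared range. Then $\Delta_n^{-1/2}(R^n_t-R_t)\pn+\infty$ for every $t>0$.
\end{theor}

\section{Proofs}

We write $\Delta=\Delta_n$ and $\ep=\ep_n=\sqrt{\Delta_n}$. Constants $C$ may change from line to line. The first two lemmas concern a single time interval.

\paragraph{Small perturbations of Brownian motion}
Let $g$ satisfy (D) and have growth exponent $m$. Fix a compact $K\subset\R\setminus\{0\}$ and the corresponding $p$. Put $p'=p/(p-1)$ and $q=\max(8p',2m)$. For $0<\eta\le1$, an \emph{$\eta$-perturbation} is a process
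\[
\xi=zB+\int_0^\cdot b_s\,ds+\int_0^\cdot h_s\,dB_s
\]
on any filtered space on which $B$ is a $(\G_s)$-Brownian motion. Here $z$ is $\G_0$-measurable with values in $K$, $b$ is progressive with $|b|\le\eta$, and $h$ is adapted and c\`adl\`ag, with $H=\sup_s|h_s|$ satisfying $\|H\|_q\le\eta$. Note that $\E\|\xi\|^q\le C$ and $\|O(zB,\delta)\|_p\le\omega(\delta)$.

\begin{lemma}\label{L1}
There are constants $\eta_0,C>0$ with the following property. Let $\eta\le\eta_0$, let $\xi$ be an $\eta$-perturbation, let $\eta^2\le\delta\le1$, and put $A_\delta=\{H^4\le\eta^2\delta\}$. Then there is a $\cC$-valued random variable $\xi^\delta$ such that, for all Borel functionals $F$ and all events $G$,
\begin{enumerate}
\item[(a)] $\|\xi-\xi^\delta\|<2\eta\sqrt\delta$ a.s.\ on $A_\delta$, and $\PP(A_\delta^c)^{1/(2p')}\le\eta^2/\delta$;
\item[(b)] $|\E F(\xi^\delta)-\E F(zB)|\le C\eta\delta^{-1/2}\|F(zB)\|_p$;
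\item[(c)] $\E[\one_G|F(\xi^\delta)|]\le C\,\PP(G)^{1/(2p')}\|F(zB)\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=\eta\sqrt\delta$, $\hat h=h\one_{\{h^2\le r\}}$ and $M=r^{-1}\int\hat h\,dB$, so that $\langle M\rangle_1\le1/r$. The equation
\[
dS=dM-\tan(S)\,d\langle M\rangle,\qquad S_0=0,
\]
has a solution up to its exit time from $(-\pi/2,\pi/2)$. With $N=\int\tan(S)\,dM$, It\^o's formula gives $-\log\cos S=N-\frac12\langle N\rangle+\frac12\langle M\rangle$. Consequently
\[
\exp\big(\tfrac12N-\tfrac18\langle N\rangle\big)=(\cos S)^{-1/2}\exp\big(\tfrac18\langle N\rangle-\tfrac14\langle M\rangle\big).
\]
The left side is a positive local martingale. Stopping it when $\cos S=1/j$ shows that this level is reached with probability at most $j^{-1/2}e^{1/(4r)}$. Hence $|S|<\pi/2$ on all of $[0,1]$. By Fatou's lemma, $\Gamma=(\langle N\rangle_1-2\langle M\rangle_1)^+$ satisfies $\E e^{\Gamma/8}\le2$.

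Define
\[
v=z^{-1}\big(b+r^{-1}\hat h^2\tan S\big),\qquad B'=B+\int_0^\cdot v_s\,ds,\qquad \xi^\delta=zB'.
\]
On $A_\delta$ we have $h=\hat h$ and therefore $\xi-\xi^\delta=rS$. Together with Markov's inequality for $H^{8p'}$ this proves (a).

Let $\widehat H=H\wedge\sqrt r$. The energy $\mathcal E=\int_0^1v_s^2\,ds$ satisfies
\[
\mathcal E\le C\big(\eta^2+\widehat H^2\langle N\rangle_1\big)\le C\big(\eta^2+\widehat H^4/r^2+\widehat H^2\Gamma\big).
\]
Using $\widehat H\le\sqrt r$ we get $\mathcal E\le C(1+\eta\Gamma)$. Using $\widehat H\le H$ we get $\|\mathcal E\|_{2p'}\le C\eta^2/\delta$.

Put $L=\exp(-\int_0^1v\,dB-\mathcal E/2)$. By the first bound, if $\eta_0$ is small then Novikov's condition holds and $\E L^a\le(\E e^{(2a^2-a)\mathcal E})^{1/2}\le C$ for $|a|\le2p'$. By the second bound and the Burkholder--Davis--Gundy inequality, $\|\log L\|_{2p'}\le C\eta\delta^{-1/2}$.

Under $\widetilde\PP=L\cdot\PP$ the process $B'$ is a $(\G_s)$-Brownian motion, and $\widetilde\PP=\PP$ on $\G_0$. So the $\widetilde\PP$-law of $\xi^\delta$ is the $\PP$-law of $zB$. Thus
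\[
\E F(\xi^\delta)-\E F(zB)=\widetilde\E\big[F(\xi^\delta)(L^{-1}-1)\big],\qquad
\E[\one_G|F(\xi^\delta)|]=\widetilde\E\big[|F(\xi^\delta)|\one_GL^{-1}\big].
\]
Apply H\"older's inequality under $\widetilde\PP$. Since $|L^{-1}-1|\le(1+L^{-1})|\log L|$, the Cauchy--Schwarz inequality under $\PP$ gives $\widetilde\E|L^{-1}-1|^{p'}\le C\|\log L\|_{2p'}^{p'}$ and $\widetilde\E[\one_GL^{-p'}]\le C\,\PP(G)^{1/2}$. This proves (b) and (c).
\end{proof}

We call a functional \emph{smooth} if it is a $C_c^\infty$ function of finitely many coordinates $x(s_1),\dots,x(s_d)$. For a perturbation $\xi$ write $\Lambda(F)=\E F(\xi)-\E F(zB)$.

\begin{lemma}\label{L2}
For every $\theta>0$ there are a smooth functional $f$ and a constant $C_\theta$ such that $|\Lambda(g-f)|\le\theta\eta+C_\theta\eta^2$ for all $\eta\le1$ and all $\eta$-perturbations.
\end{lemma}

\begin{proof}
Since $|\Lambda(g-f)|$ is bounded for fixed $f$, it is enough to consider small $\eta$.

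\emph{Step 1: regularisation.} Let $g^*(x,u)=\sup_{\|y-x\|<u}g(y)$, $\delta_k=2^{-k}$ and
\[
g_k(x)=\frac1{\delta_k}\int_{\delta_k}^{2\delta_k}g^*(x,u)\,du .
\]
Then $0\le g_k-g\le O(\cdot,2\delta_k)$. If $\|x-y\|=d$, then $g^*(y,u)\le g^*(x,u+d)$, whence
\[
g_k(y)-g_k(x)\le\frac1{\delta_k}\int_0^d\big(g^*(x,2\delta_k+u)-g^*(x,\delta_k+u)\big)du\le\frac d{\delta_k}\,O(x,2\delta_k+d).
\]
Exchanging $x$ and $y$ gives $|g_k(y)-g_k(x)|\le d\,\delta_k^{-1}O(x,2\delta_k+2d)$. In particular $g_k\in\Lip$, with exponent $m$. With $f_k=g_k-g_{k-1}$ we obtain, for $d\le2\delta_k$,
\begin{equation}\label{osc}
|f_k(x)|\le O(x,8\delta_k),\quad |(g-g_k)(y)|\le O(x,8\delta_k),\quad |f_k(y)-f_k(x)|\le\frac{2d}{\delta_k}\,O(x,8\delta_k).
\end{equation}

\emph{Step 2: summation over scales.} Fix $l$, let $\eta^2\le\delta_l$, and let $k^*$ be the largest $k$ with $\delta_k\ge\eta^2$. For $l\le k\le k^*$ write $A_k=A_{\delta_k}$, $\xi^k=\xi^{\delta_k}$ and $\omega_k=\omega(8\delta_k)$, and put $A_{k^*+1}=\emptyset$. The events $A_k$ decrease, so
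\[
(g-g_l)(\xi)=\one_{A_l^c}(g-g_l)(\xi)+\sum_{k=l+1}^{k^*}\one_{A_k}f_k(\xi)+\sum_{k=l}^{k^*}\one_{A_k\setminus A_{k+1}}(g-g_k)(\xi).
\]
We compare this with $(g-g_l)(zB)=\sum_{k=l+1}^{k^*}f_k(zB)+(g-g_{k^*})(zB)$. First,
\begin{align*}
\E[\one_{A_k}f_k(\xi)]-\E f_k(zB)={}&\E\big[\one_{A_k}(f_k(\xi)-f_k(\xi^k))\big]-\E[\one_{A_k^c}f_k(\xi^k)]\\
&+\E f_k(\xi^k)-\E f_k(zB).
\end{align*}
On $A_k$ we have $\|\xi-\xi^k\|<2\eta\sqrt{\delta_k}\le2\delta_k$. Apply \eqref{osc} with $x=\xi^k$ and $y=\xi$. By Lemma \ref{L1} and $\eta^2/\delta_k\le\eta\delta_k^{-1/2}$, each of the three terms is at most $C\eta\delta_k^{-1/2}\omega_k$ in absolute value. In the same way
\[
\E\big[\one_{A_k\setminus A_{k+1}}|(g-g_k)(\xi)|\big]\le C\,\PP(A_{k+1}^c)^{1/(2p')}\omega_k\le C\frac{\eta^2}{\delta_{k+1}}\,\omega_k\le C\eta\delta_k^{-1/2}\omega_k .
\]
This includes $k=k^*$, because $\eta^2/\delta_{k^*+1}>1$. For the same reason $\E|(g-g_{k^*})(zB)|\le\omega_{k^*}\le2\eta\delta_{k^*}^{-1/2}\omega_{k^*}$. Finally, polynomial growth gives $\E[\one_{A_l^c}|(g-g_l)(\xi)|]\le C\,\PP(A_l^c)^{1/2}\le C\eta^2/\delta_l$. Altogether
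\[
|\Lambda(g-g_l)|\le C\eta\sum_{k\ge l}\delta_k^{-1/2}\omega(8\delta_k)+C\eta^2/\delta_l ,
\]
with $C$ independent of $l$. The series converges by (D). We fix $l$ so that the first term is at most $\theta\eta/2$.

\emph{Step 3: smoothing.} Compose $g_l$ with polygonal interpolation on finer and finer grids, cut off outside larger and larger balls, and mollify in the finitely many coordinates. This produces smooth functionals $f^j$ such that $F_j=g_l-f^j\to0$ uniformly on compact sets. The growth and $\Lip$ bounds of $F_j$, with exponent $m$, are uniform in $j$. Hence $\sup_{z\in K}\|F_j(zB)\|_p\to0$. For fixed $\delta$ and $\eta^2\le\delta$, the three-term decomposition of Step 2 yields
\[
|\Lambda(F_j)|\le C_l\,\eta\sqrt\delta+C_l\,\eta^2/\delta+C\eta\delta^{-1/2}\sup_{z\in K}\|F_j(zB)\|_p .
\]
Choose $\delta$ small, then $j$ large, and take $f=f^j$.
\end{proof}

We apply Lemma \ref{L2} to the $C|a|$-perturbations $zB+aQ$, $zB+aB$ and $zB+a\iota$. For smooth $f$ the three expectations are differentiable at $a=0$, with derivatives continuous in $z$. For $g-f$ the difference quotients are at most $C\theta+o(1)$, uniformly on $K$. It follows that $\ell_z(g)$ exists and is continuous, and that $z\mapsto\rho_z(g)$ is $C^1$, on $\R\setminus\{0\}$. By the Cameron--Martin formula the third derivative equals $\rho^{(1)}_z/z$. Thus
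\begin{equation}\label{coef}
|\ell_z(g-f)|+|\rho^{(1)}_z(g-f)/z|\le C\theta,\qquad z\in K.
\end{equation}
Since $\omega(0+)=0$, the functional $g$ is a.s.\ continuous at $zB$ for each $z\ne0$. So $\rho_z(g^2)$ and $\rho_z^{(1)}(g)$ are continuous on $\R\setminus\{0\}$.

\paragraph{The rescaled paths}
By the usual localisation \cite[Lemma 4.4.9]{jp12} we may assume that $\mu,\sigma,\tilde\mu,\tilde\sigma,\tilde v$ are bounded, that the jump part of $\sigma$ is $\tilde\varphi\star(\fm-\fn)$, and that $|\tilde\varphi|\le\gamma$ for a bounded $\gamma\in L^2(\lambda)$. We do not assume that the localised $\sigma$ is non-vanishing.

For $a>0$ let $(\G^a_t)$ be the filtration obtained by adding to $\F_0$ the restriction of $\fm$ to $\R_+\times\{\gamma>a\}$. In this filtration $W$ and $\widetilde W$ remain Brownian motions, the restriction of $\fm$ to $\R_+\times\{\gamma\le a\}$ remains a Poisson measure, and stochastic integrals with respect to them are unchanged \cite[Proposition 2.1.10]{jp12}.

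The $i$-th block is the interval $(t_i,t_i+\Delta]$, where $t_i=(i-1)\Delta$. Put
\begin{gather*}
z_i=\sigma_{t_i},\qquad h_i=d_i^n(\sigma),\qquad H_i=\|h_i\|,\\
B_i=d^n_i(W)/\ep,\qquad \widetilde B_i=d^n_i(\widetilde W)/\ep,\qquad \xi_i=d^n_i(X)/\ep ,
\end{gather*}
so that $\xi_i=z_iB_i+\int_0^\cdot\ep\mu_{t_i+s\Delta}\,ds+\int_0^\cdot h_i\,dB_i$. Let $\bar\mu_i,\bar\sigma_i,\bar v_i$ be the averages of $\mu,\tilde\sigma,\tilde v$ over block $i-1$, and $0$ for $i=1$. They are $\F_{t_i}$-measurable. As step processes they converge to $\mu,\tilde\sigma,\tilde v$ in $L^2(\PP\otimes ds)$ on bounded time intervals. We write $\bar o(1)$ for any array $Y_i$ with $\Delta\sum_{i\le T/\Delta}\E\|Y_i\|\to0$ for all $T$.

\begin{lemma}\label{L3}
\begin{enumerate}
\item[(a)] $\E H_i^2+\E\|\xi_i-z_iB_i\|^2\le C\ep^2$ and $|\E[h_i(s)\,|\,\F_{t_i}]|\le C\ep^2$.
\item[(b)] $h_i/\ep=\bar\sigma_iB_i+\bar v_i\widetilde B_i+\bar o(1)$, and
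\[
(\xi_i-z_iB_i)/\ep=\bar\mu_i\iota+\bar\sigma_i\int_0^\cdot B_i\,dB_i+\bar v_i\int_0^\cdot\widetilde B_i\,dB_i+\bar o(1).
\]
\item[(c)] Let $\Sigma_i$ be the sum of $\gamma$ over the atoms of $\fm$ in block $i$ with $\gamma>\ep$. Then $\E\Sigma_i^2\le C\ep^2$ and $\E[H_i^q\,|\,\G^\ep_{t_i}]\le C_q(\ep+\Sigma_i)^q$ for $q\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Doob's inequality.

For (b), split the jump part of $h_i$ at $\gamma=a$. The supremum of the part with $\gamma\le a$ has $L^2$ norm at most $2\ep(\int_{\gamma\le a}\gamma^2d\lambda)^{1/2}$. That of the other part has $L^1$ norm at most $2\ep^2\int_{\gamma>a}\gamma\,d\lambda$. Letting $n\to\infty$ and then $a\to0$, we see that the jump part of $h_i/\ep$ is $\bar o(1)$. Doob's inequality and the convergence of the averages give the first expansion. The second follows by Davis' inequality $\E\|\int Y\,dB_i\|\le C\,\E\|Y\|$.

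For (c), note that $\Sigma_i$ has mean $\Delta\int_{\gamma>\ep}\gamma\,d\lambda\le C\ep$ and variance at most $C\Delta$. Hence the jumps with $\gamma>\ep$ and their compensator contribute at most $\Sigma_i+C\ep$ to $H_i$. The drift contributes at most $C\ep^2$. By the Burkholder--Davis--Gundy and Kunita inequalities in $(\G^\ep_t)$, the $q$-th conditional moment of the rest is at most $C(\ep^q+\Delta\int_{\gamma\le\ep}\gamma^qd\lambda)\le C\ep^q$.
\end{proof}

\paragraph{Proof of Theorem \ref{T1}}
Condition (D) holds in both cases. Sums run over $i\le\lfloor t/\Delta\rfloor$. As in \cite{dp15}, we separate a Gaussian term:
\begin{equation}\label{dec}
Z^n_t(g)=U^n_t+\Delta\sum_iD_i+O(\ep),\qquad U^n_t=\ep\sum_i\big(g(z_iB_i)-\rho_{z_i}(g)\big),
\end{equation}
where $D_i=D_i'(g)-D_i''$ and
\[
D_i'(g)=\frac{g(\xi_i)-g(z_iB_i)}\ep,\qquad D_i''=\frac1\ep\int_0^1\big(\rho_{z_i+h_i(s)}(g)-\rho_{z_i}(g)\big)ds .
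\]
Let $\chi:\R\to[0,1]$ be continuous with compact support $K\subset\R\setminus\{0\}$.

\emph{Step 1: the Gaussian term.} Let $\zeta_i=\ep\chi(z_i)(g(z_iB_i)-\rho_{z_i}(g))$. These are martingale differences with $\sum_i\E\zeta_i^4=O(\Delta)$. By the continuity noted after \eqref{coef},
\begin{align*}
\sum_i\E[\zeta_i^2\,|\,\F_{t_i}]&\ucp\int_0^t\chi(\sigma_s)^2\big((u_s^2)^2+(u_s^3)^2\big)ds,\\
\sum_i\E[\zeta_i\,(W_{t_{i+1}}-W_{t_i})\,|\,\F_{t_i}]&\ucp\int_0^t\chi(\sigma_s)u_s^2\,ds .
\end{align*}
By martingale representation, $\zeta_i$ is a stochastic integral with respect to $W$ over block $i$. It is therefore conditionally uncorrelated with the increment of any bounded martingale orthogonal to $W$. These are the hypotheses of Jacod's theorem \cite[Theorem IX.7.28]{js03}, which gives
\begin{equation}\label{gauss}
\sum_i\zeta_i\stab\int_0^t\chi(\sigma_s)\,(u^2_s\,dW_s+u^3_s\,dW'_s).
\end{equation}
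In case (ii) the coefficients are continuous on $\R$, so \eqref{gauss} also holds with $\chi\equiv1$.

\emph{Step 2: the bias.} We claim that
\begin{equation}\label{bias}
\Delta\sum_i\chi(z_i)D_i\ucp\int_0^t\chi(\sigma_s)u^1_s\,ds .
\end{equation}
The function $\rho_\cdot(g)$ is locally bounded on $\R$ and $C^1$ near $K$. So for $z_i\in K$ and any $\theta>0$,
\[
\Big|\ep D_i''-\partial_z\rho_{z_i}(g)\int_0^1h_i(s)\,ds\Big|\le\min\big(\theta H_i+C_\theta H_i^2,\ CH_i\big).
\]
By Lemma \ref{L3}(a), $\chi(z_i)\E[D_i''|\F_{t_i}]=\bar o(1)$ and $\chi(z_i)D_i''$ is bounded in $L^2$. By Doob's inequality, $D_i''$ does not contribute to \eqref{bias}.

On $\{\|\xi_i-z_iB_i\|<\delta\}$ we have $|\ep D_i'(g)|\le O(z_iB_i,\delta)$. Hence $\chi(z_i)\ep D_i'(g)\to0$ in probability, uniformly in $i$. By polynomial growth the convergence also holds in $L^2$. Doob's inequality therefore allows us to replace $D_i'(g)$ in \eqref{bias} by $\E[D_i'(g)|\F_{t_i}]$.

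Take $f$ from Lemma \ref{L2}. Taylor's formula and Lemma \ref{L3}(a),(b) give
\[
\chi(z_i)\,\E[D_i'(f)\,|\,\F_{t_i}]=\chi(z_i)\big(\bar\mu_i\,\rho^{(1)}_{z_i}(f)/z_i+\bar\sigma_i\,\ell_{z_i}(f)\big)+\bar o(1).
\]
The term containing $\widetilde B_i$ has disappeared because it changes sign with $\widetilde B_i$. So \eqref{bias} holds for $f$.

To treat $g-f$, let $\eta_i$ be $C(\ep+\Sigma_i)$ rounded up to a power of $2$, with $C$ large. Condition on an arbitrary event of $\G^\ep_{t_i}$ on which $z_i\in K$ and $\eta_i$ is a constant not exceeding $1$. By Lemma \ref{L3}(c), $\xi_i$ is then an $\eta_i$-perturbation. Lemma \ref{L2} gives
\[
\chi(z_i)\,\big|\E[D_i'(g-f)\,|\,\G^\ep_{t_i}]\big|\le(\theta\eta_i+C_\theta\eta_i^2)/\ep .
\]
This remains true on $\{\eta_i>1\}$, since $\xi_i$ has bounded conditional moments. The right side has expectation at most $C\theta+C_\theta\ep$. By \eqref{coef}, replacing $g$ by $f$ changes the right side of \eqref{bias} by at most $C\theta t$. As $\theta$ is arbitrary, \eqref{bias} follows.

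\emph{Step 3: case (i).} On the event $\{\chi(\sigma_s)=1\text{ for all }s\le T\}$ the weights in \eqref{gauss} and \eqref{bias} disappear. For the original process $\sigma$, this event has probability arbitrarily close to one for a suitable $\chi$. The theorem follows from \eqref{dec}.

\emph{Step 4: case (ii).} Put $D^n_s=D_i$ for $s$ in block $i$. Since $g\in\Lip$, the process $u^1$ is bounded. By Lemma \ref{L3}(a) and H\"older's inequality, $D^n$ is bounded in $L^{3/2}(\PP\otimes ds)$ on $\Omega\times[0,T]$.

Consider the set $\mathcal N=\{(\omega,s):\sigma_s=0\}$. By the occupation times formula, $\tilde\sigma=\tilde v=0$ a.e.\ on $\mathcal N$. Moreover $|z_i|\le H_i$ on $\mathcal N$, where $i$ is the block containing $s$. Lemma \ref{L3}(b) now shows that, in measure on $\mathcal N$,
\[
H_i/\ep\to0,\qquad z_iB_i/\ep\to0,\qquad \xi_i/\ep\to\mu_s\iota .
\]
Since $g\in\Lip$, we get $D^n_s\to g'(0;\mu_s\iota)=u^1_s$ on $\mathcal N$, in measure and hence in $L^1$. Off $\mathcal N$ we use H\"older's inequality. We obtain
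\[
\limsup_n\E\sup_{t\le T}\Big|\Delta\sum_i(1-\chi(z_i))D_i-\int_0^t(1-\chi(\sigma_s))u^1_s\,ds\Big|
\le C\Big(\E\int_0^T\one_{\{\sigma_s\ne0\}}(1-\chi(\sigma_s))\,ds\Big)^{1/3}.
\]
The right side tends to $0$ as $\chi\uparrow\one_{\R\setminus\{0\}}$. Thus \eqref{bias} holds with $\chi\equiv1$, and the proof is complete. \qed

\paragraph{Proof of Theorem \ref{T2}}
Let $\varsigma=-1$ on $[0,\frac12]$ and $\varsigma=1$ on $(\frac12,1]$. For even $N$ put $\nabla_jx=x(j/N)-x((j-1)/N)$ and
\[
\Psi_N(x)=\sum_{j=1}^N\varsigma(j/N)\,|\nabla_jx|,\qquad I(x)=\int_0^1\varsigma(s)x(s)\,ds .
\]
The functional $\Psi_N$ is even and $2N$-Lipschitz. Each $|\nabla_jB|$ has mean $\sqrt{2/(\pi N)}$ and is uncorrelated with the increments of $B$. By the multivariate central limit theorem, $\Psi_N(B)$ is asymptotically $\mathcal N(0,1-2/\pi)$ and independent of $(B_1,I(B))$. Also $\E[B_1I(B)]=1/4$ and $\E[I(B)^2]=1/12$.

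\medskip
(a) Condition \eqref{dini} implies (D) for all $g\in C^w$, which gives one direction. Suppose now that \eqref{dini} fails. Let $G_N(x)=\sin(\Psi_N(x))\sin(x(1))$, so that $|G_N(x)-G_N(y)|\le3\min(1,N\|x-y\|)$. Differentiation under the expectation gives
\[
\ell_z(G_N)=\sgn(z)\,\E\Big[\cos(z\Psi_N(B))\sin(zB_1)\sum_j\varsigma(j/N)\sgn(\nabla_jB)\nabla_jQ\Big]+O(1).
\]
Since $\nabla_jQ=B_{(j-1)/N}\nabla_jB+((\nabla_jB)^2-1/N)/2$, the sum divided by $\sqrt N$ converges in $L^2$ to $\sqrt{2/\pi}\,I(B)$. Hence $|\ell_z(G_N)|\le C\sqrt N$ uniformly in $z$, and
\begin{equation}\label{cz}
N^{-1/2}\ell_z(G_N)\to c(z):=\tfrac14\sqrt{2/\pi}\,|z|\,e^{-(1-1/\pi)z^2}>0,\qquad z\ne0 .
\end{equation}

Let $b_k$ be the right derivative of $w$ at $2^{-k}$, and let $a_k=2^{-k}(b_k-b_{k-1})\ge0$. By concavity,
\[
\sum_{k\ge1}a_k\min(1,2^k\delta)=\int_0^\delta\sum_{k\ge1:\,2^{-k}>u}(b_k-b_{k-1})\,du\le w(\delta).
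\]
So the Lipschitz functionals $g^{(j)}=\sum_{k=1}^ja_kG_{2^k}$ form a bounded sequence in $C^w$. On the other hand,
\[
\int_0^1w(\delta)\delta^{-3/2}d\delta\le2\int_0^1w'(u)u^{-1/2}du\le2\sum_{k\ge1}b_k2^{-k/2},
\]
so summation by parts gives $S_j:=\sum_{k=1}^ja_k2^{k/2}\to\infty$. By \eqref{cz}, $\ell_z(g^{(j)})/S_j\to c(z)$ boundedly. The other coefficients of $U(g^{(j)})$ are controlled by $\sup|g^{(j)}|\le w(1)$. Therefore
\[
U(g^{(j)})_t/S_j\pn\int_0^t\tilde\sigma_s\,c(\sigma_s)\,ds .
\]
Choose $t$ such that this limit is not a.s.\ zero. Then $(U(g^{(j)})_t)_j$ is not tight.

Each map $g\mapsto Z^n_t(g)$ is linear and continuous from $C^w$ to $L^0(\PP)$, and the bounded subsets of $L^0(\PP)$ are the tight families. Suppose that $(Z^n_t(g))_n$ is tight for every $g\in C^w$. A pointwise bounded family of continuous linear maps from a Banach space to a topological vector space is equicontinuous \cite[Theorem 2.6]{rudin}. Hence $(Z^n_t(g^{(j)}))_{n,j}$ is tight. By Theorem \ref{T1} so is the family of limits $U(g^{(j)})_t$, a contradiction.

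\medskip
(b) Let $N=2\lceil1/(2\Delta)\rceil$, so that $\ep\sqrt N\to1$, and let $F_n=\cos\Psi_N$. We first show that
\begin{equation}\label{hump}
Z^n_t(\ep_nF_n)\pn-\Theta_t,\qquad
\Theta_t=\int_0^te^{-(1-2/\pi)\sigma_s^2/2}\big(1-e^{-(\tilde\sigma_s^2+\tilde v_s^2)/(12\pi)}\big)ds .
\end{equation}
We localise as before, and it suffices to consider blocks with $z_i$ in a compact $K\not\ni0$. Write $h_{ij}=h_i((j-1)/N)$. The $L^2$ norm of $\nabla_j\xi_i-(z_i+h_{ij})\nabla_jB_i$ is $O(\ep/N)$. Hence
\[
\Psi_N(\xi_i)=|z_i|\Psi_N(B_i)+\sum_j\varsigma(j/N)\big(|z_i+h_{ij}|-|z_i|\big)|\nabla_jB_i|+\bar o(1).
\]
In the sum, replacing $|\nabla_jB_i|$ by its mean causes a martingale error of $L^2$ norm $O(\ep)$. Replacing then $|z_i+h_{ij}|-|z_i|$ by $\sgn(z_i)h_{ij}$ causes an error of at most $C\sqrt NH_i^2$. By Lemma \ref{L3},
\[
\Psi_N(\xi_i)=|z_i|\Psi_N(B_i)+\sgn(z_i)\sqrt{2/\pi}\,\big(\bar\sigma_iI(B_i)+\bar v_iI(\widetilde B_i)\big)+\bar o(1).
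\]
Consequently
\[
\E[F_n(\xi_i)\,|\,\F_{t_i}]=e^{-(1-2/\pi)z_i^2/2}\,e^{-(\bar\sigma_i^2+\bar v_i^2)/(12\pi)}+\bar o(1),
\]
whereas $\rho_z(F_n)\to e^{-(1-2/\pi)z^2/2}$. Since $|F_n|\le1$, the martingale part of $V(X,F_n)^n$ vanishes in the limit, and \eqref{hump} follows.

Fix $t$ with $\E\Theta_t>0$. We choose $n_1<n_1'<n_2<n_2'<\cdots$ inductively, writing $g^{(k)}=\sum_{j\le k}\ep_{n_j}F_{n_j}$. Theorem \ref{T1} applies to $g^{(k)}$. So we can take $n_k'$, and then $n_{k+1}$, so large that:
\begin{itemize}
\item for both values of $n$, the law of $(Z^n_t(g^{(k)}),\Theta_t)$ is within Prokhorov distance $1/k$ of the law of $(U(g^{(k)})_t,\Theta_t)$;
\item $\ep_{n_{k+1}}\le2^{-k}\min(\ep_{n_k},\ep_{n_k'})$.
\end{itemize}
The uniform limit $g=\lim g^{(k)}$ is bounded and even. It is $1/2$-H\"older, because $\sum_j\ep_{n_j}\min(1,d/\ep_{n_j}^2)\le C\sqrt d$. The centred variables $U(g^{(k)})_t=\int_0^tu^3_s\,dW'_s$ converge in $L^2$ to a centred variable $U^\infty$.

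The bound $|Z^n_t(F)|\le2t\sup|F|/\ep_n$ shows that the terms of $g$ with $j>k$ are negligible at $n=n_k$ and at $n=n_k'$. Hence $Z^n_t(g)$ converges in law to $U^\infty$ along $(n_k')$ and, by \eqref{hump}, to $U^\infty-\Theta_t$ along $(n_k)$. These limits have different means. \qed

\paragraph{Proof of Theorem \ref{T3}}
After localisation we may assume in addition that $|\varphi|\le\gamma$, and in case (ii) that $\gamma\in L^1(\lambda)$. As in \cite{jacod08}, we treat large and small jumps separately. For $a>0$ let $X(a)=X-\varphi\one_{\{\gamma>a\}}\star\fm$. Denote by $\mathcal R^n(a)$ the quantity $(R^n_t-R_t)/\ep$ computed from $X(a)$, and by $\mathcal R^n$ the one computed from $X$. Condition (G) implies
\begin{equation}\label{lip}
|g(x)-g(y)|\le C(\|x\|+\|y\|)^{p-1}\|x-y\| .
\end{equation}
The jumps in the last, incomplete block contribute $O(\ep)$ in $L^1$ and will be ignored.

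\emph{Step 1: small jumps.} Let $I_a=\int_{\gamma\le a}\gamma^{p-1}d\lambda$, which tends to $0$ with $a$. In case (ii) let $X^c=X-\varphi\star\fm$, and let $Z^n(g)$ refer to $X^c$. We claim that
\begin{equation}\label{small}
\limsup_n\E\big|\mathcal R^n(a)-\one_{\{p=2\}}Z^n_t(g)\big|\le CI_a .
\end{equation}

Let $p>3$. Consider the atoms of $\fm$ in block $i$ with $\ep<\gamma\le a$. Let $\nu$ be their number, $\gamma_j$ their values of $\gamma$, and $J_j$ the corresponding jumps of $X$. Write $d^n_i(X(a))=x+y$, where $x$ is the step function formed by these jumps. The proof of Lemma \ref{L3}(c) gives $\E[\|y\|^q|\G^\ep_{t_i}]\le C_q\ep^q$. Use \eqref{lip} to compare $g(x+y)$ first with $g(x)$, and then with the value of $g$ at the single jump that has the largest $\gamma_j$. This yields
\[
\Big|g(x+y)-\sum_j\bar g(J_j)\Big|\le C\Big(\|y\|^p+\nu^{p-1}\|y\|\sum_j\gamma_j^{p-1}+\nu^{p-1}\sum_{j\ne l}\gamma_j^{p-1}\gamma_l\Big).
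\]
The variable $\nu$ is Poisson with bounded mean, and $\Delta\int_{\gamma>\ep}\gamma\,d\lambda\le C\ep$. By Mecke's formula the right side has expectation at most $C(\ep^p+\ep^3I_a)$. The sum of $|\bar g(J_s)|$ over the atoms of the block with $\gamma\le\ep$ has expectation at most $C\ep^p$. Summing over the blocks and dividing by $\ep$ gives the bound $C(\ep^{p-3}+I_a)$.

Let $p=2$. Then \eqref{lip} gives $|g(x+y)-g(x)-g(y)|\le C\|x\|\|y\|$. Iterating over all atoms of the block with $\gamma\le a$, we obtain
\begin{equation}\label{two}
\Big|g(d^n_i(X(a)))-g(d^n_i(X^c))-\sum_j\bar g(J_j)\Big|\le C\Big(\|d^n_i(X^c)\|\sum_j\gamma_j+\sum_{j\ne l}\gamma_j\gamma_l\Big).
\end{equation}
For every $a'>0$ we have $\E[\|d_i^n(X^c)\|\,|\,\G_0^{a'}]\le C\ep$. By monotone convergence as $a'\downarrow0$, the right side of \eqref{two} has expectation at most $C(\ep^3I_a+\ep^4)$. This proves \eqref{small}.

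\emph{Step 2: large jumps.} Let $S_1<S_2<\cdots$ be the times of the atoms with $\gamma>a$. Let $i_j$ be the block containing $S_j$, and put $\kappa^n_j=(S_j-t_{i_j})/\Delta$. With probability tending to one, the $S_j\le t$ lie in distinct complete blocks. In that case
\[
\mathcal R^n-\mathcal R^n(a)=\frac1\ep\sum_{S_j\le t}\Big(g\big(J_{S_j}e_{\kappa^n_j}+d^n_{i_j}(X(a))\big)-\bar g(J_{S_j})-g\big(d^n_{i_j}(X(a))\big)\Big).
\]
The indices $i_j$ are $\G^a_0$-measurable. In the filtration $(\G^a_t)$, the splitting used for Lemma \ref{L3}(b) shows that the jump part of $d^n_{i_j}(X(a))$ is $o_\PP(\ep)$. As $\sigma$ is c\`adl\`ag, it follows that $\|d^n_{i_j}(X(a))/\ep-Y^n_j\|\pn0$, where $Y^n_j$ is defined like $Y_j$, from $S_j$, $\kappa^n_j$ and $B_{i_j}$. In particular the last term in the bracket is $O_\PP(\ep^p)$.

A piecewise linear time change moves $\kappa$ to $1/2$. Hence (G) and \eqref{lip} imply that $(g(ue_\kappa+\ep y)-\bar g(u))/\ep$ converges to the continuous function $g'(ue_\kappa;y)$, uniformly on compact sets of triples $(u,\kappa,y)\in\R\times(0,1)\times\cC$. Therefore
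\begin{equation}\label{large}
\mathcal R^n-\mathcal R^n(a)=\sum_{S_j\le t}g'(J_{S_j}e_{\kappa^n_j};Y^n_j)+o_\PP(1).
\end{equation}

\emph{Step 3: joint convergence.} Fix $k$. The vector $(S_1,\dots,S_k)$ has a density, so by the Riemann--Lebesgue lemma $(\kappa^n_j)_{j\le k}$ converges stably to independent uniform variables. Put
\[
L^{n,\pm}_s=\ep\sum_{i\le s/\Delta}\big(g(\pm B_i)-\E g(\pm B)\big).
\]
Condition on $\fm$, which is independent of $W$. Deleting the blocks $i_1,\dots,i_k$ changes $(W,L^{n,+},L^{n,-})$ by a uniformly negligible amount and makes it independent of $(B_{i_j})_{j\le k}$. By Donsker's theorem, this triple and the $B_{i_j}$ converge jointly in conditional law to a three-dimensional Brownian motion $(W,L^+,L^-)$ and $k$ Brownian motions independent of it. The limit law does not depend on $\fm$. So $(L^{n,\pm},(\kappa^n_j,B_{i_j})_{j\le k})$ converges stably with respect to $\sigma(W,\fm)$, and the $(\kappa_j,B^j)$ are independent of $(W,\fm,L^\pm)$ in the limit. All these variables are $\sigma(W,\fm)$-measurable, so the convergence is also stable with respect to $\F$.

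It follows that \eqref{large} converges stably to $U^d_t(a)$, the part of $U^d_t$ that comes from atoms with $\gamma>a$. In case (ii), homogeneity gives $U^n_t=\sum_\pm\int_0^t(z^\pm)^2\,dL^{n,\pm}$, where $z^\pm$ are the positive and negative parts of the step process $(z_i)$. If $z^\pm$ is replaced by $\sigma^\pm$ frozen on a fixed partition, the $L^2$ error has a $\limsup_n$ that tends to $0$ with the mesh. Thus $U^n_t$ converges jointly with \eqref{large}, and the two limits are independent given $\F$. The restriction of $g$ to $\cC$ satisfies Theorem \ref{T1}(ii), whose proof shows that $Z^n_t(g)-U^n_t\pn\int_0^tu^1_s\,ds$.

Finally $U^d_t(a)\pn U^d_t$ as $a\to0$. Together with \eqref{small} this proves the theorem. \qed

\paragraph{Proof of Theorem \ref{T4}}
Take $E=[-1,1]$, $\varphi(e)=e$ and $\gamma(e)=|e|$, and let $a<1$. The convergence in law of $\mathcal R^n-\mathcal R^n(a)$ to $U^d_t(a)$ used only the class $(J_2)$. Here $U^d_t(a)$ is the sum of the $|J_s|>a$, $s\le t$, multiplied by i.i.d.\ positive factors. Since $\sum_{s\le t}|J_s|=\infty$, it increases to $\infty$ as $a\downarrow0$. It therefore suffices to bound $\mathcal R^n(a)$ from below in probability, uniformly in $a$.

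Up to a negligible term, $\mathcal R^n(a)=\ep^{-1}\sum_i\zeta_i$ with the i.i.d.\ variables
\[
\zeta_i=g(d^n_i(X(a)))-\Delta\rho_1(g)-\sum_{s\text{ in block }i}J_s^2\one_{\{|J_s|\le a\}} .
\]
By Chebyshev's inequality it is enough to show that $\E\zeta_i\ge-C\ep^3$ and $\E\zeta_i^2\le C\ep^4$, with $C$ independent of $a$.

Decompose $d^n_i(X(a))=x+y$ as in Step 1, so that $x$ consists of the $\nu$ jumps $J_j$ with $\ep<|J_j|\le a$. Then $\E\nu\le2\ep$. The sum of the squares of the smaller jumps has mean $2\ep^3$ and second moment $O(\ep^5)$. As in \eqref{two},
\[
\Big|g(x+y)-\sum_jJ_j^2\Big|\le C\Big(\|y\|^2+\|x\|\|y\|+\sum_{j\ne l}|J_jJ_l|\Big).
\]
The paths $x$ and $y$ are independent, $\E\|x\|^2\le C\ep^2$ and $\E\|y\|^4\le C\ep^4$. By Mecke's formula, $\E[\nu^2\sum_{j\ne l}J_j^2J_l^2]\le C\ep^4$. This gives $\E\zeta_i^2\le C\ep^4$.

The functional $g$ is convex, and the jumps of size at most $\ep$ form an independent centred process. By Jensen's inequality, $\E g(x+y)\ge\E g(x+d^n_i(W))$. On $\{\nu=0\}$ the latter path is Brownian. On $\{\nu\ge1\}$ its squared range is at least $\max_jJ_j^2\ge\sum_jJ_j^2-\sum_{j\ne l}|J_jJ_l|$. Hence
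\[
\E\zeta_i\ge-\PP(\nu\ge1)\,\Delta\rho_1(g)-\big(2\Delta\log(1/\ep)\big)^2-2\ep^3\ge-C\ep^3 ,
\]
which completes the proof. \qed

\end{document}
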